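\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Finiteness and the Hyodo--Kato Isomorphism\\ for Singular Log Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newcommand{\para}[1]{\par\medskip\refstepcounter{satz}\noindent{\bf \thesatz\ #1}}
\newcommand{\pf}{\noindent{\sc Proof:} }
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\gp}{{\rm gp}}
\newcommand{\rig}{{\rm rig}}
\newcommand{\tube}[1]{{]#1[}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}

\begin{document}
\maketitle

\begin{abstract}
We prove that the log rigid cohomology of every fine log scheme of finite type over the standard log point is finite dimensional. Over a log point of higher rank the same holds for exact log schemes, and exactness cannot be omitted. For saturated morphisms we show that the cohomology does not depend on the lift of the log point to characteristic zero, and that Frobenius acts bijectively. Neither smoothness nor properness is assumed.
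\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $k$ be a perfect field of characteristic $p>0$. The rigid cohomology of a $k$-scheme of finite type is finite dimensional, however singular the scheme may be (\cite{berfi} in the smooth case, \cite{gkfin} and \cite{tsuzuki} in general). Its logarithmic counterpart was defined by Grosse-Kl\"onne \cite{gkfrob} for all fine log schemes $Y$ over a log point $S$. It depends on a lift of $S$ to a complete discrete valuation ring $V$. If $S$ is the standard log point, the lift $1\mapsto0$ gives a theory with a Frobenius, while the lift $1\mapsto\pi$, for a uniformizer $\pi$, gives the de Rham cohomology of tubes. Two questions arise at once. Are these groups finite dimensional? Do different lifts give the same groups, as in the theorem of Hyodo and Kato?

Both questions have been answered under smoothness assumptions. For proper log smooth $Y$ there is the crystalline theory of Hyodo and Kato \cite{hyoka}, which Ogus \cite{ogus} extended to constant log structures of higher rank; see \cite{shiho} for the comparison with log convergent cohomology. Strictly semistable $Y$, proper or not, are treated in \cite{gkfrob} and by Ertl and Yamada \cite{ey}. Intersections and unions of irreducible components of a semistable log scheme are studied in \cite{gkcomp} and \cite{gkfrob}. In particular, \cite{gkcomp} proves that their log convergent cohomology is finite dimensional when they are proper. For the lift $1\mapsto\pi$ and in the absence of horizontal log structure, finiteness is a direct consequence of \cite{gkfin}. There are also Hyodo--Kato theories for analytic spaces, constructed with alterations or motives \cite{cn}, \cite{bgv}. As far as we know, for a general log scheme the finiteness for the lift $1\mapsto 0$ and the comparison of the two lifts have remained open.

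We settle both questions, over log points of any rank and for all of their lifts. Theorem \ref{finite} says that the cohomology is finite dimensional whenever $Y\to S$ is exact. Over the standard log point this is no condition at all. In higher rank it is the right condition: if it fails, then already some closed point of $Y$ has infinite dimensional $H^0$. Exactness plays a similar role in complex log geometry \cite{ikn}, \cite{no}. Theorem \ref{hk} says that if $Y\to S$ is saturated, the cohomologies for any two lifts are canonically isomorphic. Theorem \ref{frob} adds that Frobenius is then bijective, and mixed if $k$ is finite. These hypotheses concern only the monoids $\overline{M}_{Y,y}$. The underlying scheme of $Y$ is arbitrary.

The proofs take place in a toric variety into which $Y$ is locally embedded. As in \cite{gkcomp} and \cite{gkfrob}, we reduce to the case where $Y$ lies in one closed stratum and then remove directions normal to that stratum. In those papers this is done by compactifying the normal bundle of a smooth stratum. Here we use the torus which fixes the stratum pointwise. It preserves the tube of every closed subset of the stratum, and its nonzero weights do not contribute to cohomology (Proposition \ref{weight}). Finiteness is thereby reduced to the main theorem of \cite{gkfin}. The local comparison isomorphisms are glued by adjoining logarithms of the parameters, a device due to Kim and Hain \cite{kh} and used for rigid cohomology in \cite{ey}.

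Section 1 recalls the definitions and constructs toric charts. Section 2 contains three results on tubes in toric varieties. The theorems are proved in Section 3.

\section{Log schemes over a log point}

\para{}\label{notation} Let $V$ be a complete discrete valuation ring with perfect residue field $k$ of characteristic $p$, maximal ideal $\mathfrak m$, and fraction field $K$ of characteristic zero. All $k$-schemes are of finite type. Log structures \cite{kato} are taken in the Zariski topology. Monoids are written additively, and $x^a$ is the monomial attached to an element $a$. We use dagger spaces \cite{gkdag}. Recall that coherent sheaves on dagger affinoids have no higher cohomology.

For a finitely generated submonoid $P$ of a lattice put $A_P=\spec V[P]$. Let $X_P$ be the dagger affinoid in the generic fibre of $A_P$ on which $|x^a|\le1$ for all $a\in P$. A face $F$ of $P$ defines a closed subscheme $A_F\subset A_P$ and a retraction $A_P\to A_F$. Note that $P\cap \Q F=F$.

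The tube of a locally closed subset $Y\subset A_{P,k}$ is denoted by $\tube{Y}_P\subset X_P$. If $Y$ is a finite union of open subsets, or a finite union of closed subsets, then their tubes form an admissible covering of the tube of $Y$ (\cite{berco}, 1.1.14). Thus we have Mayer--Vietoris sequences for both kinds of coverings.

\para{} Fix a sharp, fine and saturated monoid $Q$ and put $Q^+=Q-\{0\}$. Let $S$ be $\spec k$ with the log structure given by $Q\to k$, $Q^+\mapsto0$. By a {\it lift} we mean a homomorphism $\alpha$ from $Q$ to the multiplicative monoid of $V$ such that $\alpha(Q^+)\subset\mathfrak m$. It defines a weak formal log scheme $\fS_\alpha$ with reduction $S$, which is a strict closed subscheme of the weak completion $\fA$ of $A_Q$. We write $\fS_0$ if $\alpha(Q^+)=0$. The standard log point is the case $Q=\N$.

\para{}\label{defrig} We recall the construction of \cite{gkfrob}, \S1. Let $Y$ be a fine log scheme over $S$. Choose a finite open covering $Y=\bigcup Y_i$ and exact closed immersions of the $Y_i$ into weak formal log schemes $\mathcal P_i$ which are log smooth over $\fA$. For a nonempty set $J$ of indices, the diagonal immersion of $\bigcap_{i\in J}Y_i$ into the product of the $\mathcal P_i$ over $\fA$ can locally be exactified. The tubes in these exactifications glue to a dagger space $T_J$.

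On $T_J$ we have the log de Rham complex $\widetilde\omega^\bullet$ over $V$ with trivial log structure. On the fibre $T_{J,\alpha}$ above $\alpha$ we have the log de Rham complex $\omega^\bullet_\alpha$ over $\fS_\alpha$. One puts
$$R\Gamma_\rig(Y/\fS_\alpha)=R\Gamma(T_{\bullet,\alpha},\omega_\alpha^\bullet).$$
Two exact embeddings of the same log scheme are compared through an exactification of their product. By the fibration theorem, its tube is locally on $Y$ the product of either original tube with an open polydisc. The Poincar\'e lemma for this polydisc shows that the cohomology of $\omega^\bullet_\alpha$, and likewise that of $\widetilde\omega^\bullet$, is independent of the choices and functorial in $Y$. For a single $\alpha$ it suffices to use embeddings into log smooth weak formal log schemes over $\fS_\alpha$.

\para{Definition} Put $\overline M_{Y}=M_Y/\mathcal O_Y^\times$. The morphism $Y\to S$ is {\it exact} at $y$ if $Q$ is the preimage of $\overline M_{Y,y}$ under $Q^\gp\to\overline M_{Y,y}^\gp$. It is {\it exact} if this holds at every point. It is {\it saturated} \cite{tsuji} if $Y$ is fine and saturated and if, for every $y$, the map $Q\to\overline M_{Y,y}$ is integral and its pushout along any map from $Q$ to a saturated monoid is saturated. Saturated morphisms are exact.

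\para{Examples:}\label{examples} (a) Over the standard log point every fine $Y$ is exact. Indeed, the image of $1\in\N$ in $\overline M_{Y,y}$ is not a unit, so no negative multiple of it lies in $\overline M_{Y,y}$.

(b) Both conditions pass to any scheme over $Y$ with the pulled back log structure. For instance, every scheme mapping to a semistable log scheme becomes saturated over the standard log point. Every scheme mapping to a product of $r$ semistable log schemes becomes saturated over the log point with $Q=\N^r$.

(c) Let $\mathcal X$ be log smooth over $\fS_\alpha$ and let $Y$ be any subscheme of its special fibre, with the induced log structure. Then $H^*_\rig(Y/\fS_\alpha)$ is the log de Rham cohomology of the tube of $Y$ in $\mathcal X$.

\begin{lem}\label{chart}
Every point $y$ of a fine log scheme $Y$ over $S$ has an open neighbourhood with a strict closed immersion into some $A_{P,k}$ over $A_{Q,k}$, where $P\supset Q$ is finitely generated, $M=P^\gp$ and $M/Q^\gp$ are free, and $P/P^\times=\overline M_{Y,y}$. If $Y\to S$ is saturated, then $P$ is saturated and has the following property.
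\begin{description}
\item[(S)] If $a\in M$, $q\in Q^\gp$ and $n\ge1$ satisfy $na-q\in P$, there is a $q'\in Q^\gp$ with $a-q'\in P$ and $nq'-q\in Q$.
\end{description}
\end{lem}

\pf Extend $Q^\gp\to M_{Y,y}^\gp$ to a map from $M=Q^\gp\oplus\Z^r$ which surjects onto $\overline M_{Y,y}^\gp$. The preimage $P$ of $M_{Y,y}$ is a chart near $y$ (\cite{kato}, 2.10). Shrink $Y$ to an affine scheme whose ring is generated by units $v_1,\ldots,v_s$, and replace $P$ by $P\oplus\Z^s$, sending the new basis vectors to the $v_j$. This gives the closed immersion.

Suppose that $Y\to S$ is saturated. Both remaining assertions can be checked modulo $P^\times$. The pushout of $\overline M_{Y,y}$ along $n:Q\to Q$ is saturated. Its group is the quotient of $\overline M_{Y,y}^\gp\oplus Q^\gp$ by the elements $(q',-nq')$. The $n$-th multiple of $(a,-q)$ equals $(na-q,0)$, which lies in the pushout. Hence so does $(a,-q)$, and this is (S).\qed

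\para{}\label{reduce} We call such an immersion a {\it toric chart}. The morphism $A_P\to A_Q$ is log smooth, so a toric chart can be used in \ref{defrig}. We call a face $F$ of $P$ {\it exact} if
$$Q^\gp\cap(P+F^\gp)=Q.$$
Since $Q$ is sharp, this implies $Q^\gp\cap F^\gp=0$. Faces of exact faces are exact. The morphism $Y\to S$ is exact at $y$ if and only if the face $\{a\in P: x^a(y)\ne0\}$ is exact.

Consider an assertion which is compatible with Mayer--Vietoris sequences, such as the finiteness of a cohomology or the bijectivity of a natural map. To prove it for all exact, or all saturated, $Y\to S$, it is enough to treat the following case:
\begin{equation}
Y\mbox{ is closed in }A_{F,k},\mbox{ for an exact face }F\mbox{ of a toric chart }P.\tag{$*$}
\end{equation}
In the saturated case we may assume that $P$ is saturated and satisfies (S). Indeed, if $Y$ has a toric chart, it is the union of the closed sets $Y\cap A_{F,k}$ with $F$ exact, and this family is stable under intersection. A principal open subset of $Y$ has the toric chart $P\oplus\Z$. So the assertion follows for all open subsets of $Y$. The general case follows by induction on the number of charts in a covering.

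\section{Tubes in toric varieties}

\para{}\label{complex} In this section $P$ is any finitely generated submonoid of a lattice. Let $W$ be a finite dimensional $\Q$-vector space with a homomorphism $P\to W$. Then $K[P]$ is graded by $W$. For a finitely generated $W$-graded $K[P]$-module $E$ put
$$\omega_W^\bullet(E)=E\otimes_\Q{\textstyle\bigwedge^\bullet}W,\qquad d(e\otimes\eta)=e\otimes(w\wedge\eta)\quad\mbox{for $e$ of degree $w$}.$$
The differential is a differential operator of order at most one. So we obtain a complex of sheaves on the dagger space of $\spec K[P]$, denoted by the same symbol. It is an exact functor of $E$. If $\epsilon$ is a linear form on $W$ and $\iota_\epsilon$ is contraction with $\epsilon$, then
\begin{equation}\label{cartan}
d\iota_\epsilon+\iota_\epsilon d\ \mbox{ is multiplication by $\epsilon(w)$ in degree $w$.}
\end{equation}
For $W=\Q\otimes P^\gp$ and $E=K[P]$ this is the log de Rham complex, which we denote by $\omega^\bullet$. In a toric chart, $\omega_\alpha^\bullet$ is $\omega^\bullet_W(R_\alpha)$ for
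$$W=\Q\otimes(M/Q^\gp),\qquad R_\alpha=K[P]/(x^q-\alpha(q))_{q\in Q}.$$

\begin{pro}\label{weight}
Let $F$ be a face of $P$ and let $Y\subset A_{F,k}$ be closed. Let $W'\subset W$ be a subspace containing the image of $F$. Let $P'\subset P$ be the preimage of $W'$, and let $E'\subset E$ be the part with degrees in $W'$. Then pullback along $A_P\to A_{P'}$ gives an isomorphism
$$R\Gamma(\tube{Y}_{P'},\omega_W^\bullet(E'))\cong R\Gamma(\tube{Y}_P,\omega_W^\bullet(E)).$$
\end{pro}

\pf The monoid $P'$ is finitely generated and has $F$ as a face. Choose a homomorphism $\ell:P\to\N$ with $\ell^{-1}(0)=F$. Choose $g_1,\ldots,g_m\in V[F]$ whose reductions define $Y$. For $\lambda<1$ in $|K^\times|^{\Q}$ let $U_\lambda\subset X_P$ be the affinoid given by
$$|x^a|\le\lambda^{\ell(a)}\quad(a\in P),\qquad |g_j|\le\lambda\quad(1\le j\le m),$$
and define $U'_\lambda\subset X_{P'}$ in the same way. These are admissible exhaustions of the two tubes. Cohomology on a tube is the derived limit of the complexes of sections over its exhaustion. So it is enough to prove the assertion for $U_\lambda\to U'_\lambda$.

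Let $a_1,\ldots,a_s$ generate $P$. Map $C=K[z_1,\ldots,z_s,y_1,\ldots,y_m]$ onto $K[P]$ by $z_i\mapsto x^{a_i}$ and $y_j\mapsto g_j$. Let $C^\dagger$ be the ring of overconvergent series on the polydisc with radii $\lambda^{\ell(a_i)}$ and $\lambda$. The module of sections of $E$ on $U_\lambda$ is $E^\dagger=E\otimes_CC^\dagger$.

The degrees of $K[P]$ and of $E$ in $W/W'$ lie in a lattice $L$. Grade $C$ by $L$, giving $z_i$ the degree of $a_i$ and $y_j$ the degree zero. The map $C\to K[P]$ is graded, because $g_j\in V[F]$. Choose a presentation $C^{(1)}\to C^{(0)}\to E\to0$ by finite graded free $C$-modules.

Let $c:L\to K$ be a function such that $|c(\chi)|$ grows at most polynomially with $\chi$. Multiply each term of degree $\chi$ of a series by $c(\chi)$. This preserves overconvergence, since the size of $\chi$ is bounded linearly by the total degree of the term. It commutes with the presentation map, so it defines an operator $[c]$ on $E^\dagger$. The components of $d$ lift to derivations of $C$ and $C^{(0)}$ of degree zero, which act on series term by term. Hence $[c]$ commutes with $d$.

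Let $\epsilon_1,\ldots,\epsilon_r$ be linear forms on $W/W'$ which restrict to a basis of the dual of $L$. Put
$$c_i(\chi)=\frac{\epsilon_i(\chi)}{\sum_j\epsilon_j(\chi)^2}\quad(\chi\ne0),\qquad c_i(0)=0.$$
These functions have polynomial growth, because for an integer $n\ge1$ the absolute value of $1/n$ in $K$ is at most a fixed power of $n$. Let $e_0$ be the operator attached to the characteristic function of $0\in L$. By (\ref{cartan}), the operator $h=\sum_i[c_i]\iota_{\epsilon_i}$ satisfies
$$dh+hd=1-e_0.$$
Thus the subcomplex formed with $e_0E^\dagger$ has the same cohomology as the whole complex.

It remains to identify $e_0E^\dagger$ with the sections of $E'$ on $U'_\lambda$. The monomials of degree zero in $C$ form a finitely generated monoid. The monomials of any fixed degree $\chi$ form a finitely generated set over it. In particular $E'$ is finitely generated. Present $C_0$ and $C_\chi$ by monomial generators, give each generator its norm on the polydisc, and enlarge the radii of the generators of $C_0$ by a factor $\eta>1$. For the resulting quotient norm on $C_\chi$ the monomials are orthogonal. The norm of a monomial is its norm on the polydisc times $\eta^n$, where $n$ is the least number of generators of $C_0$ needed to express it. Up to additive constants, $n$ lies between two positive multiples of the total degree. The union of the completions for $\eta\to1$ therefore consists exactly of the overconvergent series of degree $\chi$.

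For $\chi=0$ this shows that $C_0^\dagger=e_0C^\dagger$ is the dagger algebra of the affinoid in $\spec C_0$ on which each monomial is bounded by its norm on the polydisc. The preimage of this affinoid in the closed subscheme $\spec K[P']$ is $U'_\lambda$. For general $\chi$ it shows that the part of $C^\dagger$ of degree $\chi$ is $C_\chi\otimes_{C_0}C_0^\dagger$. Applying $e_0$ to the presentation gives $e_0E^\dagger=E'\otimes_{C_0}C_0^\dagger$, as required.\qed

\para{}\label{resolution} Let $X$ be a normal toric variety over $K$ and $\rho:\widetilde X\to X$ a toric resolution. Then $R\rho_*\mathcal O=\mathcal O$ (\cite{kkms}, I, \S3). This remains true for the dagger spaces. Over an affinoid it is the direct limit, over strict neighbourhoods, of the corresponding rigid analytic statements, and these follow from relative GAGA \cite{koepf}. The sheaves of log forms on $X$ and $\widetilde X$ are free on the same basis. So for every admissible open $U$ in the dagger space of $X$ we have
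$$R\Gamma(U,\omega^\bullet)\cong R\Gamma(\rho^{-1}U,\omega^\bullet).$$
On $\widetilde X$ the complex $\omega^\bullet$ has its finite filtration by the number of log poles. The residue maps identify the graded pieces with sums of complexes $\Omega^\bullet_{D_J}[-|J|]$, where the $D_J$ are the closed toric strata. These strata are smooth.

\begin{lem}\label{toricfinite}
Let $H$ be a finitely generated submonoid of $W$ and let $E$ be a finitely generated $W$-graded $K[H]$-module. Let $U_2\subset U_1$ be quasi-compact open subspaces of the dagger space of $\spec K[H]$. Then $H^*(U_1-U_2,\omega_W^\bullet(E))$ is finite dimensional.
\end{lem}

\pf We use \cite{gkfin}, Theorem A: the complement of a quasi-compact open subspace in a smooth quasi-compact dagger space over $K$ has finite dimensional de Rham cohomology.

We argue by induction on the rank of $H^\gp$. The homogeneous primes of $K[H]$ correspond to the faces of $H$. So $E$ has a finite filtration whose quotients are shifts of rings $K[G]$ for faces $G$. Proper faces are covered by the induction hypothesis, and hence so are all torsion modules. We may therefore assume that $E=x^bK[H]$ with $b\in W$.

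If $b\notin\Q H$, choose a linear form $\epsilon$ with $\epsilon(H)=0$ and $\epsilon(b)=1$. By (\ref{cartan}) the complex is contractible.

If $b\in\Q H$, choose a lattice $N\subset\Q H$ containing $H$ and $b$, and put $\widetilde H=N\cap\Q_{\ge0}H$. Then $K[\widetilde H]$ is finite over $K[H]$. Let $E_1$ be its direct summand with degrees in $b+H^\gp$. For a suitable $c\in H$, both $E$ and $E_1$ contain $x^{b+c}K[H]$ with torsion quotient. So it is enough to treat $K[\widetilde H]$.

Now $\omega^\bullet_W(K[\widetilde H])$ is a finite sum of shifts of the direct image of the log de Rham complex of the normal toric variety $\spec K[\widetilde H]$. Apply \ref{resolution} to this variety. Each stratum $D_J$ is proper over $\spec K[H]$, so the preimages of $U_1$ and $U_2$ in it are quasi-compact. The quoted theorem applies to their difference.\qed

\begin{lem}\label{shrink}
Let $P=\N^r\oplus\Z^s$, let $Z\subset A_{P,k}$ be closed, let $h=x^m$ with $m\in P$, and let $0\ne\beta\in\mathfrak m$. Then the restriction map
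$$R\Gamma(\tube{Z}_P,\omega^\bullet)\longrightarrow R\Gamma(\tube{Z}_P\cap\{|h|>|\beta|\},\omega^\bullet)$$
is an isomorphism.
\end{lem}

\pf We use induction on $r$. The sets $\{|h|>|\beta|\}$ and $\{|h|<1\}$ form an admissible covering of $X_P$. So the cone of the restriction map does not change if we replace $Z$ by $Z\cap\{h=0\}$. If $h$ is a unit we are done. Otherwise $\{h=0\}$ is a union of coordinate hyperplanes. By Mayer--Vietoris we may assume that $Z$ lies in one of them. Thus $P=\N e_1\oplus F$ and $Z\subset A_{F,k}$, and $h=t_1^{m_1}h'$ with $t_1=x^{e_1}$, $m_1>0$ and $h'$ a monomial of $F$.

We claim that pullback to $A_P$ gives isomorphisms
\begin{align*}
R\Gamma(\tube{Z}_F,\omega^\bullet)\otimes\Lambda&\cong R\Gamma(\tube{Z}_P,\omega^\bullet),\\
R\Gamma(\tube{Z}_F\cap\{|h'|>|\beta|\},\omega^\bullet)\otimes\Lambda&\cong R\Gamma(\tube{Z}_P\cap\{|h|>|\beta|\},\omega^\bullet),
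\end{align*}
where $\Lambda$ is the exterior algebra on $\dlog t_1$. The lemma then follows by induction.

The first isomorphism is Proposition \ref{weight} for $W=\Q\otimes P^\gp$ and $W'=\Q F$. For the second keep $W$ and $W'$, and consider $P_1=\N e_0\oplus P$ with $e_0\mapsto-m\in W$. Take $E=K[P_1]/(x^{e_0}h-\beta)$. The support of $E$ in $\tube{Z}_{P_1}$ is $\tube{Z}_P\cap\{|h|>|\beta|\}$. We have
$$P_1'=\N(e_0+m_1e_1)\oplus F,\qquad E'=K[P_1']/(x^{e_0+m_1e_1}h'-\beta).$$
The support of $E'$ in $\tube{Z}_{P_1'}$ is $\tube{Z}_F\cap\{|h'|>|\beta|\}$. So Proposition \ref{weight} gives the second isomorphism too.\qed

\section{Log rigid cohomology}

Given a lift $\alpha$, let $Q_0$ be the face of $Q$ on which $\alpha$ is nonzero. In a toric chart put $I=P+(Q-Q_0)$, where $Q-Q_0$ is the complement of $Q_0$. For an $M$-graded $K[P]$-module $E$ put $E_\alpha=E\otimes_{K[Q_0],\alpha}K$. This functor is exact, because $M$-graded modules over $K[Q_0^\gp]$ are free. We have
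$$R_\alpha=(K[P]/K[I])_\alpha.$$
Unless stated otherwise, $W=\Q\otimes(M/Q^\gp)$. The modules $E_\alpha$ are graded by $W$.

\subsection*{Finiteness}

\begin{satz}\label{finite}
Let $Y$ be a fine log scheme over $S$.

(a) If $Y\to S$ is exact, then $H^*_\rig(Y/\fS_\alpha)$ is finite dimensional for every lift $\alpha$. In particular this holds for every $Y$ if $S$ is the standard log point.

(b) If $Y\to S$ is not exact, there is a closed point $y\in Y$ such that $H^0_\rig(y/\fS_0)$ is infinite dimensional. Here $y$ has the log structure induced from $Y$.
\end{satz}

\pf (a) We may assume that we are in the situation $(*)$ of \ref{reduce}. The $M$-graded module $K[P]/K[I]$ has a finite filtration with quotients $E=x^bK[G]$, where $G$ is a face with $G\cap Q\subset Q_0$. It is enough to show that $\omega^\bullet_W(E_\alpha)$ has finite dimensional cohomology on $\tube{Y}_P$. If $Q_0\not\subset G$, then $E_\alpha=0$. So assume that $G\cap Q=Q_0$. The complex is supported on $X_G$. We may therefore replace $Y$ by $Y\cap A_{G,k}$ and $F$ by $F\cap G$, so that $F\subset G$.

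Apply Proposition \ref{weight}, taking for $W'$ the span of $F$. It replaces $E$ by a finitely generated $M$-graded module $E'$ over $K[H]$, where $H=G\cap P'$. Note that $H\supset Q_0$.

Let $a\in H$. Then $na=f+q$ for some $n\ge1$, $f\in F^\gp$ and $q\in Q^\gp$. Since $F$ is exact, $q\in Q$. Since $F\subset G$, we also have $q\in G^\gp\cap P=G$. Thus $q\in Q_0$, and we have shown that
\begin{equation}\label{span}
G\cap\Q(F+Q)\subset\Q(F+Q_0).
\end{equation}

The group $M/Q_0^\gp$ is free, since $Q$ is saturated and $M/Q^\gp$ is free. Let $\overline H$ be the image of $H$ in it. A splitting identifies $K[H]_\alpha$ with $K[\overline H]$. By (\ref{span}) and the equality $F^\gp\cap Q^\gp=0$, the map $\overline H^\gp\to W$ is injective. The intersection of $\tube{Y}_{P'}$ with the dagger space of $\spec K[\overline H]$ is the complement of a quasi-compact open subspace in an affinoid. So Lemma \ref{toricfinite} applies to $E'_\alpha$, and (a) follows.

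(b) The set of points at which $Y\to S$ is not exact is constructible, so it contains a closed point $y$. Take the chart of Lemma \ref{chart} at $y$. Then $\widetilde Q=Q^\gp\cap P$ is strictly larger than $Q$.

Infinitely many elements of $\widetilde Q$ lie outside $Q^++P$. If $\widetilde Q$ has a nonzero unit, take its multiples. Otherwise the cone spanned by $\widetilde Q$ is strictly convex. It is larger than the cone of $Q$, because $Q$ is saturated. So one of its extremal rays does not meet $Q^+$, and we take the elements on that ray.

The corresponding monomials are linearly independent in $R_0=K[P]/K[Q^++P]$. They have degree zero in $W$, so they are killed by $d$. It remains to see that $R_0$ injects into the functions on the tube of $y$. This tube contains a point of the closed torus orbit. All associated primes of $R_0$ are monomial, so $R_0$ injects into its localization at that point. The analytic local ring is faithfully flat over this localization.\qed

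\para{Example:} Let $Q=\N^2$ and let $Y$ be the standard log point, mapping to $S$ through the sum $\N^2\to\N$. Then $Y$ is a point on the exceptional curve of the log blow-up of $S$. Its tube over $\fS_0$ is an open disc, and $\omega_0^1=0$. So $H^0_\rig(Y/\fS_0)$ is the ring of all functions on the disc.

\subsection*{The Hyodo--Kato isomorphism}

We first show that in the situation $(*)$ the cohomology can be computed on the stratum $A_F$, where no lift is involved.

\begin{pro}\label{local}
In the situation $(*)$, assume that $P$ is saturated and satisfies {\rm(S)}. Then for every lift $\alpha$ the map $K[F]\to R_\alpha$ induces an isomorphism
$$R\Gamma(\tube{Y}_F,\omega^\bullet_W(K[F]))\cong R\Gamma(\tube{Y}_P,\omega^\bullet_W(R_\alpha)).$$
\end{pro}

\pf {\it Step 1:} We reduce to the case $M=F^\gp\oplus Q^\gp$. Suppose that $a\in M$ satisfies $na=f+q$ with $n\ge1$, $f\in F^\gp$ and $q\in Q^\gp$. After adding an element of $F$ to $a$ we may assume that $f\in F$. With $q'$ as in (S) we have
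$$f=n(a-q')+(nq'-q).$$
Since $F$ is a face, $a-q'\in F$. Hence $M\cap\Q(F+Q)=F^\gp\oplus Q^\gp$.

By Proposition \ref{weight}, with $W'$ the span of $F$, we may replace $P$ by its intersection with this group. The new monoid is again saturated and satisfies (S). Replacing $W$ by $W'$ removes the same exterior algebra from both sides of the assertion.

So let $M=F^\gp\oplus Q^\gp$, and let $\pr:M\to Q^\gp$ be the projection. Exactness of $F$ gives $\pr(P)\subset Q$. Therefore $G_0=P\cap\pr^{-1}(Q_0)$ is a face of $P$. It contains $F$ and $Q_0$, and it does not meet $I$.

{\it Step 2:} We show that $R_\alpha\to K[G_0]_\alpha$ induces an isomorphism in cohomology. First, the ideal $I$ is radical. Indeed, suppose that $na-q\in P$ with $q\in Q-Q_0$, and take $q'$ as in (S). Then $nq'\in q+Q$. So $q'\in Q-Q_0$, and $a\in I$.

The complement of $I$ is thus a union of faces $G$, each with $G\cap Q\subset Q_0$. Let $J_G\subset K[G]$ be the ideal spanned by the monomials which lie in no proper face of $G$. The kernel of $K[P]/K[I]\to K[G_0]$ has a finite filtration whose quotients are those $J_G$ for which $G\not\subset G_0$.

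For such a $G$ we may replace $Y$ by $Y\cap A_{G,k}$, which lies in $A_{F\cap G,k}$. Apply Proposition \ref{weight} to $(J_G)_\alpha$, taking for $W'$ the span of $F\cap G$. If $a\in G$ has its image in $W'$, then $\pr(a)$ lies in $Q\cap\Q G\subset Q_0$. So $a$ lies in the proper face $G\cap G_0$ of $G$. Hence $(J_G)_\alpha$ has no part with degrees in $W'$, and its cohomology vanishes.

{\it Step 3:} It remains to treat $K[F]\to K[G_0]_\alpha$. The monoid $G_0$ is generated by $F$ and finitely many elements $f_i+q_i$ with $f_i\in F^\gp$ and $0\ne q_i\in Q_0$. Let $\widetilde F$ be generated by $F$ and the $f_i$. Then $G_0+Q_0^\gp=\widetilde F\oplus Q_0^\gp$. So $\widetilde F$ is saturated and $K[G_0]_\alpha=K[\widetilde F]$. The support of this module in $\tube{Y}_P$ is the open subspace $U$ of the dagger space of $\spec K[\widetilde F]$ which lies above $\tube{Y}_F$ and satisfies
$$|x^{f_i}\alpha(q_i)|<1\quad\mbox{for all }i.$$
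We must show that $R\Gamma(\tube{Y}_F,\omega^\bullet)\to R\Gamma(U,\omega^\bullet)$ is an isomorphism.

Let $\gamma_i\ge1$ be the valuation of $\alpha(q_i)$. On the cone dual to $F$ consider the function
$$\psi=\max(0,\max_i(-f_i/\gamma_i)).$$
Choose a regular subdivision of this cone such that on each of its cones $\psi$ equals $0$ or one of the forms $-f_j/\gamma_j$. Let $\rho:\widetilde A\to A_F$ be the resulting resolution over $V$. The cones on which $\psi=0$ subdivide the cone dual to $\widetilde F$. So the open subscheme of $\widetilde A$ on which all $x^{f_i}$ are regular is a resolution of $A_{\widetilde F}$. Let $\widetilde U$ be the preimage of $U$ in it. By \ref{resolution}, applied to both resolutions, our map is the restriction
$$R\Gamma(\rho^{-1}\tube{Y}_F,\omega^\bullet)\longrightarrow R\Gamma(\widetilde U,\omega^\bullet).$$

Since $\rho$ is proper, $\rho^{-1}\tube{Y}_F$ is the tube of $\rho^{-1}Y$. We may check the assertion on the affinoids $X_{P_\tau}$, where $P_\tau$ is the monoid dual to a cone $\tau$ of the subdivision. If $\psi=0$ on $\tau$, all $f_i$ lie in $P_\tau$ and the inequalities hold on all of $X_{P_\tau}$. If $\psi=-f_j/\gamma_j$ on $\tau$, then $-f_j$ and all $\gamma_jf_i-\gamma_if_j$ lie in $P_\tau$. The conditions that all $x^{f_i}$ be regular and satisfy $|x^{f_i}\alpha(q_i)|<1$ are then equivalent on $X_{P_\tau}$ to the single condition $|x^{-f_j}|>|\alpha(q_j)|$. Lemma \ref{shrink} completes the proof.\qed

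\para{}\label{kimhain} The isomorphism just found depends on the chart and on the face. To globalize it we follow \cite{kh} and \cite{ey}. Let $K[u]$ be the symmetric algebra of $K\otimes Q^\gp$, and write $u_q$ for the element defined by $q\in Q^\gp$. In the notation of \ref{defrig}, extend the differential of $\widetilde\omega^\bullet$ to $\widetilde\omega^\bullet\otimes K[u]$ by $du_q=\dlog x^q$. The polynomials of degree at most $n$ in $u$ give a subcomplex. Put
$$R\Gamma_{\rm HK}(Y)=\varinjlim_nR\Gamma(T_\bullet,\widetilde\omega^\bullet\otimes K[u]_{\le n}).$$
Each of these subcomplexes is a finite extension of copies of $\widetilde\omega^\bullet$. So $R\Gamma_{\rm HK}(Y)$ is independent of the embeddings and functorial in $Y$. Restriction to the fibre above $\alpha$, with $u_q\mapsto0$ and $\dlog x^q\mapsto0$, defines a natural map
$$r_\alpha:R\Gamma_{\rm HK}(Y)\longrightarrow R\Gamma_\rig(Y/\fS_\alpha).$$

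\begin{satz}\label{hk}
If $Y\to S$ is saturated, $r_\alpha$ is an isomorphism for every lift $\alpha$. Hence for any two lifts $\alpha$ and $\beta$ there is an isomorphism
$$r_\beta r_\alpha^{-1}:R\Gamma_\rig(Y/\fS_\alpha)\cong R\Gamma_\rig(Y/\fS_\beta),$$
functorial in $Y$.
\end{satz}

\pf We may assume that we are in the situation of Proposition \ref{local}. Put $\widetilde W=\Q\otimes M$, so that $\widetilde\omega^\bullet=\omega^\bullet_{\widetilde W}(K[P])$. Apply Proposition \ref{weight} to the subspace $\Q F\subset\widetilde W$, whose preimage in $P$ is $F$. Filtering by the degree in $u$, we find
$$R\Gamma_{\rm HK}(Y)\cong\varinjlim_nR\Gamma(\tube{Y}_F,\omega^\bullet_{\widetilde W}(K[F])\otimes K[u]_{\le n}).$$
Since $F^\gp\cap Q^\gp=0$, there is a complement of $\Q Q$ in $\widetilde W$ which contains $F$. Identify it with $W$. The right hand side becomes
$$R\Gamma(\tube{Y}_F,\omega^\bullet_W(K[F]))\otimes_K\Big(K[u]\otimes_\Z{\textstyle\bigwedge^\bullet}Q^\gp\Big).$$
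The second factor is the algebraic de Rham complex of an affine space over $K$, so it is quasi-isomorphic to $K$. Thus the first factor maps isomorphically to $R\Gamma_{\rm HK}(Y)$. The composite of this map with $r_\alpha$ is the isomorphism of Proposition \ref{local}.\qed

\para{Example:} Exactness alone does not suffice in Theorem \ref{hk}. Let $p\ne2$, let $P=\N^2$, and let $Q$ consist of the elements whose coordinates have even sum. Let $Y$ be the origin of $A_{P,k}$. Then $Y\to S$ is exact and $A_P\to A_Q$ is log \'etale. So the cohomology is the algebra $K\otimes_{K[Q],\alpha}K[P]$ in degree zero. It has dimension $3$ for $\fS_0$, and dimension $2$ if $\alpha$ vanishes nowhere.

\subsection*{Frobenius and monodromy}

\para{} Now let $V$ be the ring of Witt vectors of $k$. Its Frobenius, together with multiplication by $p$ on $Q$, defines endomorphisms of $\fA$ and $\fS_0$. These are compatible with the absolute Frobenius of $Y$. By functoriality we get semilinear endomorphisms $\varphi$ of $R\Gamma_{\rm HK}(Y)$ and $R\Gamma_\rig(Y/\fS_0)$, where $\varphi(u_q)=pu_q$. They commute with $r_0$. In a toric chart they are induced by $x^a\mapsto x^{pa}$.

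A homomorphism $\epsilon:Q^\gp\to\Z$ defines the derivation $N_\epsilon$ of $K[u]$ with $N_\epsilon(u_q)=\epsilon(q)$. It acts on $R\Gamma_{\rm HK}(Y)$. If $Y\to S$ is saturated, it acts on $H^*_\rig(Y/\fS_0)$ by Theorem \ref{hk}.

\begin{satz}\label{frob}
Let $Y\to S$ be saturated. Then $\varphi$ is bijective on $H^*_\rig(Y/\fS_0)$. The operators $N_\epsilon$ are nilpotent, commute with each other, and satisfy $N_\epsilon\varphi=p\varphi N_\epsilon$. If $k$ has $p^e$ elements, the eigenvalues of $\varphi^e$ are Weil $p^e$-numbers.
\end{satz}

\pf The commutation relations hold on $K[u]$. The $N_\epsilon$ lower the degree in $u$, so they are locally nilpotent on cohomology. They are nilpotent by Theorem \ref{finite}.

The two assertions on $\varphi$ are stable under subquotients and extensions of finite dimensional spaces with Frobenius. So we may assume that we are in the situation of Proposition \ref{local}. The isomorphism given there commutes with $\varphi$. Its source is a finite sum of shifts and Tate twists of $R\Gamma(\tube{Y}_F,\omega^\bullet)$.

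Choose a toric resolution $\rho:\widetilde A\to A_F$ over $V$. The Frobenius lift extends to $\widetilde A$ and preserves the filtration of \ref{resolution}. The graded pieces give the de Rham cohomology of the tubes of the schemes $\rho^{-1}Y\cap D_J$ in the smooth schemes $D_J$, with Frobenius multiplied by $p^{|J|}$. By \cite{gkdag}, \S5, this is the ordinary rigid cohomology of $\rho^{-1}Y\cap D_J$. On the rigid cohomology of any separated $k$-scheme of finite type Frobenius is bijective, and over a finite field its eigenvalues are Weil numbers (\cite{tsuzuki}, \cite{nakk}).\qed

\para{} Return to a general $V$, and let $K_0\subset K$ be the fraction field of the Witt vectors of $k$. The formation of $R\Gamma_\rig(Y/\fS_0)$ commutes with the finite extension $K/K_0$. Let $\mathcal X$ be log smooth over $\fS_\alpha$, with special fibre saturated over $S$, and let $Y$ be any subscheme of the special fibre. By \ref{examples}(c) and the three theorems, the log de Rham cohomology of the tube of $Y$ has a natural $K_0$-structure, with a bijective Frobenius and commuting nilpotent monodromy operators. This structure depends only on the log scheme $Y$ over $S$, and not on $\mathcal X$ or $\alpha$.

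\para{} Three questions are not answered here.

(1) We have used constant coefficients only. Proposition \ref{weight} needs a grading, which a general log isocrystal does not have.

(2) For proper exact $Y$ one expects log rigid and log convergent cohomology to agree. Theorem \ref{finite} would then give the finiteness of the latter. Our reduction to affine charts does not prove this comparison.

(3) Everything above is rational. For the proper strata of a semistable log scheme, \cite{gkcomp} constructs finitely generated integral structures. We do not know how to construct them for singular $Y$.

\begin{thebibliography}{99}

\bibitem{berco} P. Berthelot, Cohomologie rigide et cohomologie rigide \`a supports propres, premi\`ere partie, Pr\'epublication IRMAR 96-03, Rennes (1996).

\bibitem{berfi} P. Berthelot, Finitude et puret\'e cohomologique en cohomologie rigide, Invent. Math. {\bf 128} (1997), 329--377.

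\bibitem{bgv} F. Binda, M. Gallauer and A. Vezzani, Motivic monodromy and $p$-adic cohomology theories, arXiv:2306.05099.

\bibitem{cn} P. Colmez and W. Nizio{\l}, On the cohomology of $p$-adic analytic spaces, I: The basic comparison theorem, J. Algebraic Geom. {\bf 34} (2025).

\bibitem{ey} V. Ertl and K. Yamada, Rigid analytic reconstruction of Hyodo--Kato theory, arXiv:1907.10964.

\bibitem{gkdag} E. Grosse-Kl\"onne, Rigid analytic spaces with overconvergent structure sheaf, J. Reine Angew. Math. {\bf 519} (2000), 73--95.

\bibitem{gkfin} E. Grosse-Kl\"onne, Finiteness of de Rham cohomology in rigid analysis, Duke Math. J. {\bf 113} (2002), 57--91.

\bibitem{gkcomp} E. Grosse-Kl\"onne, Compactifications of log morphisms, Tohoku Math. J. {\bf 56} (2004), 79--104.

\bibitem{gkfrob} E. Grosse-Kl\"onne, Frobenius and monodromy operators in rigid analysis, and Drinfel'd's symmetric space, J. Algebraic Geom. {\bf 14} (2005), 391--437.

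\bibitem{hyoka} O. Hyodo and K. Kato, Semi-stable reduction and crystalline cohomology with logarithmic poles, Ast\'erisque {\bf 223} (1994), 221--268.

\bibitem{ikn} L. Illusie, K. Kato and C. Nakayama, Quasi-unipotent logarithmic Riemann--Hilbert correspondences, J. Math. Sci. Univ. Tokyo {\bf 12} (2005), 1--66.

\bibitem{kato} K. Kato, Logarithmic structures of Fontaine--Illusie, in: Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press (1989), 191--224.

\bibitem{kkms} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, Toroidal Embeddings I, Lecture Notes in Math. {\bf 339}, Springer (1973).

\bibitem{kh} M. Kim and R. Hain, A de Rham--Witt approach to crystalline rational homotopy theory, Compos. Math. {\bf 140} (2004), 1245--1276.

\bibitem{koepf} U. K\"opf, \"Uber eigentliche Familien algebraischer Variet\"aten \"uber affinoiden R\"aumen, Schr. Math. Inst. Univ. M\"unster (2) {\bf 7} (1974).

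\bibitem{no} C. Nakayama and A. Ogus, Relative rounding in toric and logarithmic geometry, Geom. Topol. {\bf 14} (2010), 2189--2241.

\bibitem{nakk} Y. Nakkajima, Weight filtration and slope filtration on the rigid cohomology of a variety in characteristic $p>0$, M\'em. Soc. Math. Fr. {\bf 130--131} (2012).

\bibitem{ogus} A. Ogus, $F$-crystals on schemes with constant log structure, Compositio Math. {\bf 97} (1995), 187--225.

\bibitem{shiho} A. Shiho, Crystalline fundamental groups II. Log convergent cohomology and rigid cohomology, J. Math. Sci. Univ. Tokyo {\bf 9} (2002), 1--163.

\bibitem{tsuji} T. Tsuji, Saturated morphisms of logarithmic schemes, Tunis. J. Math. {\bf 1} (2019), 185--220.

\bibitem{tsuzuki} N. Tsuzuki, Cohomological descent of rigid cohomology for proper coverings, Invent. Math. {\bf 151} (2003), 101--133.

\end{thebibliography}

\end{document}
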